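\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Qe}{\mathbb{Q}_\epsilon^n}
\newcommand{\wi}{I\times_\omega\mathbb{Q}_\epsilon^n}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Classification of Einstein Hypersurfaces]{The Classification of Einstein Hypersurfaces\\ of Warped Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected Einstein hypersurfaces of nonconstant sectional curvature of a warped product $I\times_\omega\mathbb Q^n_\epsilon$, with no assumption on the hypersurface or on the smooth function $\omega$. Apart from products of spheres in a round sphere, they are swept out by tubes whose radius solves, together with $\omega$, an explicit system of ODEs. This determines the warping functions for which they exist and answers a question of de Lima, Manfio and dos Santos. We then determine the complete ones. The compact ones are, up to isometry, exactly $\mathbb S^2\times\mathbb S^2$ and the nonround $SO(p+1)\times SO(q+1)$-invariant Einstein metrics on $\mathbb S^{p+q+1}$ and $\mathbb S^{p+1}\times\mathbb S^q$, $p,q\ge2$. In particular, all of B\"ohm's Einstein spheres occur. We also describe the nonrotational hypersurfaces of constant curvature which appear when $n=3$.
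\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be a positive smooth function on an open interval $I$, and let $\Qe$ be $\h^n$, $\R^n$ or $\s^n$, according as $\epsilon=-1$, $0$ or $1$. Our subject is the class of connected immersed hypersurfaces $\Sigma$ of $\wi$ whose induced metric satisfies ${\rm Ric}=\Lambda g$ for a constant $\Lambda$. As in \cite{dLMS}, such a $\Sigma$ is called \emph{trivial} if its sectional curvature is constant. We write $\xi\colon\Sigma\to I$ for the height function, $T=\nabla\xi$, and
\[
\alpha=\frac{(\omega')^2-\epsilon}{\omega^2},\qquad \beta=\frac{\omega''}{\omega}-\alpha .
\]
The ambient space has constant curvature exactly when $\beta\equiv0$.

By Fialkow \cite{Fi} and Ryan \cite{Ry}, a space form of curvature $c$ contains a nontrivial Einstein hypersurface only if $c>0$. The hypersurface is then an open part of the standard product of a $k$-sphere and an $(n-k)$-sphere, $2\le k\le n-2$, of curvatures $\frac{n-2}{k-1}c$ and $\frac{n-2}{n-k-1}c$. We call it a \emph{Clifford product}. Leandro, Pina and dos Santos \cite{LPS} showed that $\R\times\s^n$ and $\R\times\h^n$ contain no nontrivial ones. De Lima, Manfio and dos Santos \cite{dLMS} then asked what forces an Einstein hypersurface of $\wi$ to be trivial. They treated the \emph{ideal} hypersurfaces, on which $(\beta\circ\xi)T$ has no zeros. For $n>3$ they proved that these have either two distinct principal curvatures, and are trivial and rotational, or three, and are nontrivial. They also showed that the vertical sections are isoparametric. Independently, Borges and da Silva \cite{BS} showed that in the second case the metric is locally a doubly warped product, and classified this case when the principal curvature along $T$ vanishes. Outside space forms, the only nontrivial examples in these two papers are cylinders over products of spheres, which require $\epsilon=1$ and $n\ge5$. This leaves the following problem:
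\[
\text{\emph{Which are the nontrivial Einstein hypersurfaces, and for which $\omega$ do they exist}?}
\]

To state our solution, let $(S,C)$ be $(\sinh r,\cosh r)$, $(r,1)$ or $(\sin r,\cos r)$ for $\epsilon=-1,0,1$, respectively. Put $r_1=\pi/2$ and $r_0=r_{-1}=\infty$. Fix $p,q\ge1$ with $p+q=n-1$ and a totally geodesic $P=\Q^q_\epsilon\subset\Qe$, with distance function $d_P$. Given an open interval $J\subset I$ and a smooth $r\colon J\to(0,r_\epsilon)$, we call
\[
\{(t,y)\in J\times\Qe\,;\ d_P(y)=r(t)\}
\]
the \emph{tubular hypersurface} of radius $r$. Suppose that $r\to0$ at an endpoint $t_0\in I$ of $J$, and that $t=f(r)$ near $t_0$, with $f$ smooth, even and $f''(0)\neq0$. Then adding $\{t_0\}\times P$ gives a smooth hypersurface, which we still call tubular. We call $\{t_0\}\times P$ a \emph{cap}. If $\epsilon=1$, replacing $P$ by its polar sphere $\s^p$ exchanges $p$ with $q$ and $r$ with $\pi/2-r$, and we also allow caps over the polar sphere. Finally, set
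\[
k_1=\frac{C(r)}{\omega S(r)},\qquad k_2=-\frac{\epsilon S(r)}{\omega C(r)},\qquad
h=(p-1)k_1+(q-1)k_2-(n-2)\omega' r',
\]
and consider the system
\begin{equation}\label{eq-S}
(\omega r')'=\bigl(1+(\omega r')^2\bigr)h,\qquad (n-2)\beta=-(h+k_1)(h+k_2).
\end{equation}
It expresses $\omega''$ and $r''$ as analytic functions of $(\omega,\omega',r,r')$. Hence its solutions are analytic and depend on four parameters.

\begin{theorem}\label{th-main}
For $n>3$, let $\Sigma$ be a connected Einstein hypersurface of $\wi$. Then exactly one of the following holds:
\begin{itemize}
\item[\rm i)] $\Sigma$ is trivial.
\item[\rm ii)] The slab $\xi(\Sigma)\times_\omega\Qe$ is a zone of a round sphere, and $\Sigma$ is an open part of a Clifford product.
\item[\rm iii)] $\Sigma$ is an open part of a tubular hypersurface for which $(\omega,r)$ solves \eqref{eq-S} on $J$ and $\beta|_J\not\equiv0$.
\end{itemize}
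Conversely, every hypersurface as in {\rm(iii)} is Einstein and nontrivial. Moreover, $\Sigma$ is trivial if and only if it has, at some point, a principal curvature of multiplicity at least $n-1$.
\end{theorem}

Here ``open part'' means that the immersion is a local isometry into the model. The theorem is global, and no condition is imposed on the zeros of $\beta$, of $T$ or of the angle function. Since the initial value of $h$ can be prescribed, it gives nontrivial ideal examples for every $n>3$, every $\epsilon$ and every pair $(p,q)$. It also leads to an answer to the question of \cite{dLMS}.

\begin{theorem}\label{th-omega}
For $n>3$, the following hold:
\begin{itemize}
\item[\rm i)] $\wi$ contains a nontrivial Einstein hypersurface if and only if, over some open subinterval of $I$, either it has constant positive curvature, or $\beta\ne0$ and \eqref{eq-S} has a solution $r$ for some $p$.
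\item[\rm ii)] In that case $\omega$ satisfies, on that subinterval, a nonzero polynomial equation $\mathcal P(\omega,\omega',\dots,\omega^{(4)})=0$ depending only on $n$ and $\epsilon$. Hence, for a $C^\infty$-residual set of warping functions, all Einstein hypersurfaces are trivial.
\item[\rm iii)] Fix $\omega$ and $t_0\in I$ such that the germ of $\beta$ at $t_0$ is nonzero. Then, for each $p$, at most eight germs $r$ at $t_0$ solve \eqref{eq-S}.
\end{itemize}
\end{theorem}

So, up to isometries of $\Qe$, at most $8(n-2)$ germs of tubular Einstein hypersurfaces cross such a slice. Linear growth in $n$ does occur. Indeed, if $\epsilon=1$ and $(n-2)\omega^2\beta=1$, the constant $r$ with $\tan^2r=\frac{p-1}{q-1}$ solves \eqref{eq-S} for each $2\le p\le n-3$. These are the cylinders of \cite{BS,dLMS}.

We turn to complete hypersurfaces. A tubular hypersurface has a metric of the form
\begin{equation}\label{eq-g}
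g=ds^2+a(s)^2g_{\s^p}+b(s)^2g_{\Q^q_\epsilon},
\end{equation}
from which $\omega$ and $r$ are recovered explicitly (Lemma \ref{lem-dict}). It is therefore enough to list the metrics.

\begin{theorem}\label{th-complete}
For $n>3$, a complete nontrivial Einstein hypersurface of $\wi$ is a Clifford product as in Theorem \ref{th-main}-{\rm(ii)}, or it covers a tubular hypersurface with one of the following metrics:
\begin{itemize}
\item[\rm i)] $\epsilon=1$, $p,q\ge2$, and $g$ is a nonround Einstein metric on $\s^n$ or $\s^{p+1}\times\s^q$, invariant under the standard action of $SO(p+1)\times SO(q+1)$.
\item[\rm ii)] $q\ge2$, and $g$ is the unique $\Lambda$-Einstein metric \eqref{eq-g} on $\R^{p+1}\times\Q^q_\epsilon$ with $a(0)=0$ and $b(0)=b_0>0$, where $\Lambda\le0$ and $\Lambda b_0^2<(n-1)\epsilon$.
\item[\rm iii)] $\epsilon=-1$, $p=1$, and $g$ is homothetic to the metric on $\R\times\s^1\times\h^{n-2}$ given by
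\[
\dot b=\sqrt{b^2-1+\tfrac{2}{n-1}(b_*/b)^{n-3}},\quad b>b_*:=\sqrt{\tfrac{n-3}{n-1}},\quad a=\delta\dot b,\quad 0<\delta\le1 .
\]
\end{itemize}
Conversely, each metric in this list is complete, Einstein and nontrivial, and is the metric of an embedded tubular hypersurface of $\wi$ for a suitable $\omega$.
\end{theorem}

\begin{corollary}\label{cor-compact}
A compact nontrivial Einstein manifold can be isometrically immersed as a hypersurface of some $\wi$ if and only if it is the Einstein product $\s^2\times\s^2$ or is as in Theorem \ref{th-complete}-{\rm(i)}. If so, $\epsilon=1$.
\end{corollary}

We claim no new Einstein metrics here; the point is to decide which ones are hypersurfaces. For $p=1$, those in (ii) and (iii) are of Schwarzschild--Kottler type (see \cite[Chapter 9]{Be}). For $p\ge2$ and $\epsilon=1$, those in (ii) were constructed by B\"ohm \cite{Bo2}. B\"ohm \cite{Bo1} also found infinitely many metrics as in (i) whenever $5\le n\le9$. Further ones, with $10\le n\le13$, appear in \cite{NW,BH,Wa,Hu}. All of them thus embed as hypersurfaces of rotationally symmetric spaces. We do not enumerate the metrics in (i). That intrinsic problem remains open (see \cite{NW,Wa}).

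For $n>3$, the trivial hypersurfaces are described on an open dense subset by \cite[Theorems 2 and 3]{dLMS}; they are rotational where $(\beta\circ\xi)T\ne0$. For $n=3$ every Einstein hypersurface is trivial, but it need not be rotational. Our last result extends to all $\omega$ the description obtained by Manfio and Tojeiro \cite{MT} for constant $\omega$. In it, $\theta$ denotes the angle function.

\begin{theorem}\label{th-three}
Let $\Sigma$ be a hypersurface of $I\times_\omega\Q^3_\epsilon$, and let $x_0$ be a point with $(\beta\circ\xi)T\neq0$ which has no rotational neighborhood. Then $\Sigma$ has constant curvature $c$ near $x_0$ if and only if, near $x_0$:
\begin{itemize}
\item[\rm i)] $T$ is a principal direction and $\omega\theta$ is a constant $\tau$;
\item[\rm ii)] $\omega$ solves the ODE $c+\alpha+\beta(1-\tau^2/\omega^2)=0$;
\item[\rm iii)] along the vertical section through $x_0$, the other two principal curvatures satisfy $\lambda\mu=-\beta\|T\|^2$.
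\end{itemize}
\end{theorem}

By Lemma \ref{lem-parallel}, such a hypersurface is swept out by the parallels of a linear Weingarten surface of $\Q^3_\epsilon$.

Section \ref{sec-prelim} collects formulae and classical facts, and Section \ref{sec-lemmas} contains four lemmas. Theorems \ref{th-main} and \ref{th-omega} are proved in Section \ref{sec-main}. Section \ref{sec-complete} deals with complete hypersurfaces, and Section \ref{sec-three} with dimension three.

\section{Preliminaries}\label{sec-prelim}

\subsection{Hypersurfaces of $\wi$}
Let $N$ be a local unit normal of $\Sigma$, with shape operator $A$ and $H={\rm trace}\,A$. Put $\theta=\langle N,\partial_t\rangle$, $\rho=\|T\|$ and $\zeta=\omega'/\omega$. We omit compositions with $\xi$. The level sets of $\xi$ are the \emph{vertical sections}, regarded as hypersurfaces of $\Qe$. We have $\rho^2+\theta^2=1$, $\alpha'=2\zeta\beta$ and $\beta=\zeta'+\epsilon/\omega^2$. Differentiating $\partial_t=T+\theta N$ and tracing the Gauss equation (see \cite[Section 2]{dLMS}), one gets
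\begin{gather}
\nabla\theta=-(A+\zeta\theta\,\Id)T,\qquad {\rm Hess}\,\xi=\zeta(\Id-T\otimes T)+\theta A,\label{eq-hess}\\
{\rm Ric}=HA-A^2-\bigl((n-1)\alpha+\beta\rho^2\bigr)\Id-(n-2)\beta\,T\otimes T.\label{eq-ric}
\end{gather}

When $T\ne0$ is a principal direction, $\lambda_1$ denotes its principal curvature. For an Einstein hypersurface with $n\ge3$, equation \eqref{eq-ric} has the following pointwise consequences, already used in \cite{BS,dLMS}.
\begin{itemize}
\item[(a)] If $\beta T=0$, then $A$ has at most two eigenvalues.
\item[(b)] If $T\neq0$ is principal, then $A|_{T^\perp}$ has at most two eigenvalues.
\item[(c)] If $\beta T\ne0$, then $T$ is principal, because $A$ commutes with $T\otimes T$. Moreover, $\lambda_1$ is not an eigenvalue of $A|_{T^\perp}$.
\end{itemize}

Suppose that, at a point of an arbitrary hypersurface, $T\neq0$ is principal and $A|_{T^\perp}$ has exactly two eigenvalues $\lambda\ne\mu$, of multiplicities $p$ and $q$. By \eqref{eq-ric}, ${\rm Ric}$ is a multiple of $\Id$ there if and only if
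\begin{equation}\label{eq-alg}
\lambda_1+(p-1)\lambda+(q-1)\mu=0,\qquad(\lambda-\lambda_1)(\mu-\lambda_1)=-(n-2)\beta\rho^2 .
\end{equation}
The first equality just says that $H=\lambda+\mu$.

We need two classical facts. First, $\wi$ is conformally flat. So, for $n>3$, the Weyl tensor $W$ of $\Sigma$ vanishes at a point if and only if some principal curvature has multiplicity at least $n-1$ there \cite[Chapter 16]{DT}. On an Einstein manifold, $W$ vanishes at a point if and only if all sectional curvatures there equal
\[
\kappa:=\Lambda/(n-1).
\]
Second, a connected hypersurface of $\Qe$ with exactly two distinct principal curvatures, both constant, is an open part of a tube $\{d_P=r\}$ \cite[Chapter 3]{CR}. An open part of a tube determines $P$, up to polarity when $\epsilon=1$.

\subsection{Doubly warped metrics}
For a metric \eqref{eq-g}, dots denote derivatives in $s$, and we set
\[
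u=\frac{\dot a}{a},\qquad w=\frac{\dot b}{b},\qquad L=pu+qw,\qquad D=\frac1{a^2}+\frac{\epsilon}{b^2}-(u-w)^2 .
\]
We say that $a$ \emph{closes} at an endpoint $s_0$ if $a$ and $b$ extend smoothly across $s_0$, with $a$ odd and $b$ even about $s_0$, $|\dot a(s_0)|=1$ and $b(s_0)>0$. This is the usual condition for $g$ to extend smoothly when $\s^p$ collapses. If $\epsilon=1$, then $b$ may close in the same way. In both cases we speak of a \emph{closed end}.

Put
\begin{gather*}
E=\frac{1-\dot a^2}{a^2}-\kappa,\qquad F=\frac{\epsilon-\dot b^2}{b^2}-\kappa,\\
X=-\frac{\ddot a}{a}-\kappa,\qquad Y=-\frac{\ddot b}{b}-\kappa,\qquad Z=-uw-\kappa .
\end{gather*}
These functions, and hence $D=E+F-2Z$, are smooth and even at closed ends. The eigenvalues of the curvature operator of $g$, minus $\kappa$, are $X,Y,Z$, together with $E$ if $p\ge2$ and $F$ if $q\ge2$. Thus $g$ is $\Lambda$-Einstein if and only if
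\begin{equation}\label{eq-ein}
X+(p-1)E+qZ=0,\qquad Y+(q-1)F+pZ=0,\qquad pX+qY=0,
\end{equation}
that is, if and only if
\begin{equation}\label{eq-ein2}
\dot u+Lu=\frac{p-1}{a^2}-\Lambda,\quad \dot w+Lw=\frac{(q-1)\epsilon}{b^2}-\Lambda,\quad \dot L+pu^2+qw^2=-\Lambda .
\end{equation}
Solving \eqref{eq-ein} for $X,Y,Z$, we find
\begin{equation}\label{eq-XYZ}
\begin{gathered}
2pX=-2qY=q(q-1)F-p(p-1)E,\\
2pqZ=-p(p-1)E-q(q-1)F,\qquad D=\frac{n-2}{pq}(pE+qF).
\end{gathered}
\end{equation}
Differentiation gives $\dot E=2u(X-E)$ and $\dot F=2w(Y-F)$. So, for an Einstein metric,
\begin{equation}\label{eq-EF}
\frac{d}{ds}(a^{p+1}E)=\frac{q(q-1)}{p}\,a^{p+1}uF,\qquad \frac{d}{ds}(b^{q+1}F)=\frac{p(p-1)}{q}\,b^{q+1}wE .
\end{equation}
Where $a$ closes we have $X=E$, and therefore
\begin{equation}\label{eq-end}
p(p+1)E=q(q-1)F\quad\text{at that end.}
\end{equation}

\section{Four Lemmas}\label{sec-lemmas}

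The first lemma is a form of results in \cite{To} and \cite[Section 6]{dLMS}. Using the height as parameter allows $\theta$ to vanish.

\begin{lemma}\label{lem-parallel}
Suppose that $T\neq0$ is principal near $x_0\in\Sigma$. Then a neighborhood of $x_0$ is parametrized by
\begin{equation}\label{eq-par}
(t,y)\in J\times M\longmapsto\bigl(t,\exp_y(d(t)\eta(y))\bigr),
\end{equation}
where $M$ is a connected hypersurface of $\Qe$ with unit normal $\eta$, and $d$ is smooth.

Conversely, on any hypersurface \eqref{eq-par}, $T\neq0$ is principal. Extend $\eta$ to the parallels of $M$, let $\omega k_i$ be the eigenvalues of $\widetilde\nabla\eta$ on them, where $\widetilde\nabla$ is the connection of $\Qe$, and put $v=\omega d'$. Then $\rho=(1+v^2)^{-1/2}$, $\theta=v\rho$, and the principal curvatures are
\begin{equation}\label{eq-pc}
\lambda_1=-\theta'-\zeta\theta=-\rho\Bigl(\frac{v'}{1+v^2}+v\zeta\Bigr)\qquad\text{and}\qquad\rho(k_i-v\zeta).
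\end{equation}
Moreover,
\begin{equation}\label{eq-ric-k}
k_i'=-\zeta k_i-v(k_i^2+\epsilon/\omega^2).
\end{equation}
\end{lemma}

\begin{proof}
The flow of $T/\rho^2$ identifies a neighborhood of $x_0$ with $J\times M$, where $M$ is a connected piece of a vertical section. By \eqref{eq-hess}, $\theta$ depends only on $t$, and so do $\rho$ and $v:=\theta/\rho$. Define the unit normal $\eta$ of the sections by $N=\theta\partial_t-\rho\eta/\omega$. Then $T/\rho^2=\partial_t+v\eta/\omega$.

The ambient derivatives of $N$ and $\partial_t$ along $T$ lie in ${\rm span}\{\partial_t,\eta\}$, so the same holds for $\eta$. Hence the $\widetilde\nabla$-derivative of $\eta$ along the projection of a flow line is a multiple of $\eta$. It vanishes, since $\eta$ is a unit field. As that projection has velocity $(v/\omega)\eta$, we obtain \eqref{eq-par} with $d'=v/\omega$.

For any hypersurface \eqref{eq-par}, the same expression defines a unit normal $N$. For $V$ tangent to a section, $AV=-\theta\zeta V+(\rho/\omega)\widetilde\nabla_V\eta$. So $T^\perp$ is invariant under $A$, and \eqref{eq-pc} follows from this formula and \eqref{eq-hess}. Finally, \eqref{eq-ric-k} is the Riccati equation of parallel hypersurfaces.
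\end{proof}

For a tubular hypersurface we take $\eta=\widetilde\nabla d_P$. Then $v=\omega r'$, and the $k_i$ are the functions $k_1,k_2$ of the Introduction, with multiplicities $p,q$. They satisfy
\begin{equation}\label{eq-k}
k_1k_2=-\frac{\epsilon}{\omega^2},\qquad k_1-k_2=\frac1{\omega S(r)C(r)} .
\end{equation}
We write $\lambda=\rho(k_1-v\zeta)$, $\mu=\rho(k_2-v\zeta)$ and $m_i=h+k_i$.

\begin{lemma}\label{lem-local}
For $n>3$, the following hold:
\begin{itemize}
\item[\rm i)] A tubular hypersurface is Einstein if and only if \eqref{eq-S} holds. If so, it is nontrivial whenever $\beta|_J\not\equiv0$.
\item[\rm ii)] Let $\Sigma$ be Einstein. Suppose that $T(x_0)\neq0$, that the vertical section through $x_0$ is not umbilical at $x_0$, and that $\beta$ has no zeros in a punctured neighborhood of $\xi(x_0)$. Then a neighborhood of $x_0$ is an open part of a tubular hypersurface.
\end{itemize}
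\end{lemma}

\begin{proof}
By \eqref{eq-pc}, the first equation in \eqref{eq-alg} reads $v'=(1+v^2)h$. Given this, $\lambda-\lambda_1=\rho m_1$ and $\mu-\lambda_1=\rho m_2$, so the second one reads $(n-2)\beta=-m_1m_2$. Schur's lemma now gives the equivalence in (i). Where $\beta\neq0$ there are three distinct principal curvatures, so $W\ne0$.

In (ii), $T$ is principal near $x_0$ by (c) and continuity, so Lemma \ref{lem-parallel} applies. By (b), after shrinking the neighborhood, $A|_{T^\perp}$ has exactly two eigenvalues $\lambda,\mu$, which are continuous and have constant multiplicities $p,q$. Choose a section on which $\beta\neq0$. There $\lambda_1$ and $\beta\rho^2$ are constant. Since $(p,q)\neq(1,1)$, equations \eqref{eq-alg} describe a line and a nondegenerate hyperbola in the $(\lambda,\mu)$-plane, and these meet in at most two points. So $\lambda$ and $\mu$ are constant on the section, which is therefore an open part of a tube. The other sections are regular and parallel to it.
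\end{proof}

The next lemma, in which $g$ need not be Einstein, characterizes the metrics of tubular hypersurfaces by a single inequality.

\begin{lemma}\label{lem-dict}
The metric of a tubular hypersurface is \eqref{eq-g}, with $ds=dt/\rho$, $a=\omega S(r)$ and $b=\omega C(r)$. Its caps are closed ends, and $D>0$ everywhere, caps included.

Conversely, suppose that a metric \eqref{eq-g}, possibly with closed ends, has $D>0$ everywhere, those ends included. Then it arises in this way in some $\wi$, and $\omega|_J$ and $r$ are determined by
\begin{equation}\label{eq-dict}
\omega^2=b^2+\epsilon a^2,\qquad \frac{S(r)}{C(r)}=\frac ab,\qquad \dot t=\pm\frac{ab}{\omega}\sqrt D .
\end{equation}
\end{lemma}

\begin{proof}
Around $P$, the metric of $\Qe$ is $dr^2+S^2g_{\s^p}+C^2g_{\Q^q_\epsilon}$. This gives the form of $g$, with $\dot t^2+\omega^2\dot r^2=1$. Whenever $a=\omega S(r)$ and $b=\omega C(r)$, we have $u-w=\dot r/(SC)$, and so
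\[
\frac{a^2b^2}{\omega^2}\,D=1-\omega^2\dot r^2 .
\]
This proves \eqref{eq-dict}, and that $D>0$ off the caps. Conversely, $D>0$ implies $b^2+\epsilon a^2>0$. Thus \eqref{eq-dict} defines $\omega$, $r$ and a new parameter $t$, and the last identity shows that the resulting tubular hypersurface has metric $g$.

At a cap $t=f(r)$, the arc length $s$ from the cap is a smooth odd function of $r$ with derivative $\omega(t_0)$ at $0$. Hence $a$ closes, and $D(0)=\ddot t(0)^2>0$.

Conversely, let $a$ close at $s=0$, with $D(0)>0$. By \eqref{eq-dict}, $\omega$ and $t$ are smooth and even in $s$, $r$ is smooth and odd, and $\dot r(0)\ddot t(0)\neq0$. So $t=f(r)$, as required for a cap. A smooth even function is a smooth function of $s^2$ \cite{Wh}. Since $\ddot t(0)\neq0$, it follows that $\omega$ is a smooth function of $t$ up to $t(0)$, and so it extends to a larger open interval.
\end{proof}

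\begin{lemma}\label{lem-weyl}
On a nontrivial tubular Einstein hypersurface, $W$ has no zeros. At a cap where $a$ closes, one has $q\ge2$, $E>0$ and $F>0$.
\end{lemma}

\begin{proof}
By \eqref{eq-XYZ}, $W$ vanishes exactly where $(p-1)E=(q-1)F=0$. By \eqref{eq-EF}, this pair of functions solves a linear homogeneous system off the caps. Hence $W$ has no zeros there. Suppose that $a$ closes. If $q=1$, then $a^{p+1}E$ is constant, hence zero, and $W\equiv0$. So $q\geq2$. By \eqref{eq-end}, $E$ and $F$ have the same sign at the cap. They are positive because $D>0$, and so $W\neq0$ there.
\end{proof}

\section{Proofs of Theorems \ref{th-main} and \ref{th-omega}}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{th-main}]
The converse statement is Lemma \ref{lem-local}-(i). In case (iii), $\beta|_J$ is analytic and so has isolated zeros. Hence the three cases exclude each other. The last assertion follows from the classification and Lemma \ref{lem-weyl}. It remains to show that a nontrivial $\Sigma$ is as in (ii) or (iii).

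\medskip
\noindent{\bf Case 1:} \emph{No point has three distinct principal curvatures.}

By (c), $\beta T=0$ on the nonempty open set $\{W\neq0\}$. On a component of this set, $\alpha$ is constant, because $\nabla\alpha=2\zeta\beta T$. There are two principal curvatures $\lambda\neq\mu$ on it, with constant multiplicities $k,n-k\ge2$, and \eqref{eq-ric} gives
\[
(k-1)\lambda+(n-k-1)\mu=0,\qquad\lambda\mu=\Lambda+(n-1)\alpha
\]
(cf.\ \cite[Theorem 3]{dLMS}). So $|\lambda-\mu|$ is a positive constant, and $W\ne0$ on the closure of the component. The component is therefore all of $\Sigma$.

Since the slices $\{t\}\times\Qe$ are umbilical, $T\neq0$ on a dense set. Thus $\beta=0$ on the nondegenerate interval $\xi(\Sigma)$, over which the ambient space has constant curvature $c=-\alpha$. By the Fialkow--Ryan theorem, $c>0$. From $(\omega')^2+c\omega^2=\epsilon$ and $\omega''=-c\omega$, the slab is a zone of the sphere of curvature $c$. The same theorem then gives (ii).

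\medskip
\noindent{\bf Case 2:} \emph{Some point $x_*$ has three distinct principal curvatures.}

By (a), $\beta T\ne0$ at $x_*$. By Lemma \ref{lem-local}, a neighborhood of $x_*$ is tubular around some $P$ and yields a solution of \eqref{eq-S}. Let $(\hat\omega,r)$ be its maximal extension as a solution of \eqref{eq-S}, defined on $\hat J\subset\R$. The function $\hat\beta$ associated with $\hat\omega$ is analytic and not identically zero. Let $\Omega$ be the component of $\{T\ne0\}$ containing $x_*$, and regard $d_P$ as a continuous function on $\Sigma$.

\smallskip
\emph{Step 1: $\Omega$ is an open part of a tubular hypersurface.}
Let $\Omega_0$ be the set of points of $\Omega$ near which $\xi\in\hat J$, $\omega\circ\xi=\hat\omega\circ\xi$ and $d_P=r\circ\xi$. It is open and nonempty. To see that it is closed in $\Omega$, let $x_j\in\Omega_0$ converge to $x\in\Omega$, with heights $t_j\to t_0$.

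At $x_j$ we have $|\lambda-\mu|=\rho/(\omega S(r)C(r))$. This sequence is bounded and $\rho(x)>0$. Hence $r(t_j)\to d_P(x)\in(0,r_\epsilon)$, and the section through $x$ is not umbilical at $x$. Also $|r'|=|\theta|/(\rho\omega)$ is bounded along $t_j$, while $\hat\omega(t_j)\to\omega(t_0)>0$ and $\hat\omega'(t_j)\to\omega'(t_0)$. So the data of the solution at the times $t_j$ stay in a compact subset of the phase space of \eqref{eq-S}, and therefore $t_0\in\hat J$.

All derivatives of $\beta$ and $\hat\beta$ agree at each $t_j$, and hence at $t_0$. So $\beta$ does not vanish to infinite order at $t_0$, and it has no zeros in a punctured neighborhood of $t_0$. By Lemma \ref{lem-local}, a neighborhood of $x$ is tubular and yields a solution of \eqref{eq-S}. This neighborhood contains some $x_j$. Hence its tubes are tubes around $P$, and the solution is $(\hat\omega,r)$ by uniqueness. Thus $x\in\Omega_0$, and $\Omega_0=\Omega$.

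\smallskip
Put $J=\xi(\Omega)$. If $\Omega=\Sigma$ we are done, so let $x_0\in\partial\Omega$. Then $T(x_0)=0$. Since $\rho$ is a positive continuous function of $t\in J$, the height $t_0=\xi(x_0)$ is an endpoint of $J$.

\smallskip
\emph{Step 2: behavior as $t\to t_0$.}
Follow a short path from a point of $\Omega$ towards $x_0$ until it first leaves $\Omega$. The height of the exit point is an endpoint of $J$ close to $t_0$, so it equals $t_0$. It follows that, as $t\to t_0$, $\rho\to0$ and $r$ has a finite limit. Since the path has finite length and $\|\nabla\xi\|=\rho$,
\begin{equation}\label{eq-int}
1/\rho\ \text{ is integrable near } t_0 .
\end{equation}

By \eqref{eq-S}, $\rho'=-\theta h$. If $h$ were bounded near $t_0$, we would have $\rho=O(|t-t_0|)$, contrary to \eqref{eq-int}. So $h$ is unbounded. On the other hand, $m_1m_2=-(n-2)\beta$ is bounded. Hence $k_1$ or $k_2$ is unbounded. Passing to the polar of $P$ if necessary, we get $r\to0$, $k_1\to\infty$ and $k_2\to0$.

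Now $m_1-m_2\to\infty$ with $m_1m_2$ bounded, so by continuity one of $m_1,m_2$ tends to $0$. It must be $m_1$, because $h=m_2-k_2$ is unbounded. Since
\[
\Bigl(\log\frac{\rho}{S(r)}\Bigr)'=-vm_1\qquad\text{and}\qquad |v|\le\frac1\rho,
\]
\eqref{eq-int} shows that $\rho/S(r)$ has a finite positive limit. Thus $\rho k_1\to c_0$ for some $c_0\in(0,\infty)$.

\smallskip
\emph{Step 3: $x_0$ lies on a cap.}
By \eqref{eq-hess} and \eqref{eq-pc}, the eigenvalues of ${\rm Hess}\,\xi$ on $\Omega$ are
\[
\theta\rho(k_1-m_1),\qquad \rho^2\zeta+\theta\rho k_1,\qquad \rho^2\zeta+\theta\rho k_2,
\]
with multiplicities $1,p,q$. Their absolute values tend to $c_0,c_0,0$. So ${\rm Hess}\,\xi$ has rank $p+1$ at $x_0$, and the zeros of $T$ near $x_0$ lie in a submanifold of codimension $p+1\ge2$. In a suitable neighborhood $U$ of $x_0$, the complement of this submanifold is connected and dense. It meets $\Omega$, so it is contained in $\Omega$. Therefore $\overline\Omega$ is open, and $\Sigma=\overline\Omega$.

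Shrink $U$ so that it is a graph $t=\phi(y)$ over an open subset of $\Qe$. By Step 2, its points outside $\Omega$ are exactly those over $P$, and they have height $t_0$. The function $r$ is strictly monotone near $t_0$, because $|v|\to\infty$. Hence $\phi=f\circ d_P$, with $f=r^{-1}$ and $f(0)=t_0$. Restricting $\phi$ to a geodesic normal to $P$, we see that $f$ extends to a smooth even function. Finally $f''(0)\neq0$, since ${\rm Hess}\,\xi\neq0$ at $x_0$. So every point of $\Sigma-\Omega$ lies on a cap, which proves (iii).
\end{proof}

At a cap, $\lambda-\lambda_1=\rho m_1$ tends to $0$, so there are only two distinct principal curvatures. Thus the constancy of their number, proved in \cite{dLMS} for ideal hypersurfaces, fails in general.

\begin{proof}[Proof of Theorem \ref{th-omega}]
Assertion (i) follows from Theorem \ref{th-main}, since every open subset of a round sphere contains a piece of a Clifford product.

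For (ii), note that \eqref{eq-S}, \eqref{eq-ric-k} and \eqref{eq-k} give
\begin{equation}\label{eq-first}
\begin{gathered}
\omega'=\omega\zeta,\qquad (n-2)\zeta'=(n-2)k_1k_2-m_1m_2,\\
k_i'=-\zeta k_i-v(k_i^2-k_1k_2),\qquad v'=(1+v^2)h,
\end{gathered}
\end{equation}
where $k_2=-\epsilon/(\omega^2k_1)$ and $h=(p-1)k_1+(q-1)k_2-(n-2)v\zeta$. So $\omega,\omega',\dots,\omega^{(4)}$ are five rational functions of the four variables $\omega,\zeta,k_1,v$, and they satisfy a nonzero polynomial relation. Let $\mathcal P$ be the product of these relations, for $1\le p\le n-2$, and of $\omega^2\beta$. The functions $\omega$ for which $\mathcal P\ne0$ at every rational point of $I$ form a countable intersection of open dense sets. By (i), they admit only trivial Einstein hypersurfaces.

For (iii), suppose that nine distinct solutions exist on a common interval $J\ni t_0$. Then $\omega$ is analytic on $J$, and the nine pairs $(k_1,v)$ are distinct at every $t\in J$. Put $B=(n-2)\beta\not\equiv0$ and $e=\epsilon/\omega^2$. We have $\zeta\not\equiv0$. Otherwise $k_1k_2=-\beta\neq0$, and the second equation in \eqref{eq-S} would read $h^2+(p-1)k_1^2+(q-1)k_2^2=0$, which is impossible.

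Writing $\Xi=(p-1)(\zeta+vk_1)m_1+(q-1)(\zeta+vk_2)m_2$, we get from \eqref{eq-first} that $h'=-\zeta h+vh(m_1+m_2)-\Xi$. Differentiating $B=-m_1m_2$ then gives
\begin{equation}\label{eq-R}
B'=R:=(4vh-2\zeta)B+(m_1+m_2)\,\Xi .
\end{equation}
Fix $t$ with $\zeta B\neq0$. Then $v$ is a linear form in $(k_1,k_2,h)$, and $R$ is an even polynomial of degree at most four in these variables. Let $\Gamma\subset\mathbb C^3$ be the curve defined by $m_1m_2=-B$ and $k_1k_2=-e$, the latter being replaced by $k_2=0$ if $\epsilon=0$.

We claim that $t$ can be chosen so that $R$ is nonconstant on every irreducible component of $\Gamma$. Then, by B\'ezout's theorem, \eqref{eq-R} has at most $16$ solutions on $\Gamma$. They come in opposite pairs, so at most eight have $k_1>0$. This is the desired contradiction.

In the coordinates $(k_1,m_1)$, the curve $\Gamma$ is $k_1+e/k_1=m_1+B/m_1$. It has two branches on which $k_1\to\infty$. On the first one, $m_2\to0$ and
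\[
\frac{R}{k_1^4}\to\frac{(p-1)^2}{(n-2)\zeta}.
\]
On the second one, $m_1\to0$ and
\[
\frac{R}{k_1^2}\to\frac{\gamma}{(n-2)\zeta},\qquad \gamma:=(n-2)(q-1)\zeta^2-p(p+3)B-p(q-1)e .
\]
If $\epsilon\ne0$, there are also the mirror branches, with $k_1,m_1,p$ and $k_2,m_2,q$ exchanged. As $(p,q)\neq(1,1)$, $R$ is then unbounded on the first branch or on its mirror.

Suppose that $\epsilon\neq0$ and $B\not\equiv e$, and choose $t$ with $B\neq e$. The polynomial $(m_1^2+B)^2-4em_1^2$ then has simple roots, so it is not a square and $\Gamma$ is irreducible. The claim follows.

Suppose that $\epsilon\ne0$ and $B\equiv e$. Then $\Gamma$ has two components. The component $m_1=k_1$ contains the first branch and its mirror, and the component $m_1k_1=e$ contains the second branch. So it suffices to show that $\gamma\not\equiv0$. Otherwise $(n-2)(q-1)(\omega')^2=p(n+1)\epsilon$, so $\omega'$ is constant, and $B=e$ gives $(n-2)(\omega')^2=(n-3)\epsilon$. These equalities imply $(n-2)(n-3)=2p(n-1)$. Then $n-1$ divides $2$, which is false.

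Suppose finally that $\epsilon=0$. Then $\Gamma$ is irreducible, and the first branch settles the case $p\geq2$. If $p=1$, then on $\Gamma$
\[
R=-(n-1)\zeta B+\frac{\gamma\, h^2}{(n-2)\zeta},
\]
and again it suffices to show that $\gamma\not\equiv0$. Otherwise, since $B=(n-2)\zeta'$, we get $\zeta'=(q-1)\zeta^2/4$ and $B'=(q-1)\zeta B/2$. But \eqref{eq-R} gives $B'=-(n-1)\zeta B$, a contradiction.
\end{proof}

\section{Complete Einstein Hypersurfaces}\label{sec-complete}

By Theorem \ref{th-main} and Lemma \ref{lem-dict}, we have to find the complete nontrivial Einstein metrics \eqref{eq-g} with $D>0$. We begin with those having a closed end. For $\epsilon=1$ and $p\geq2$, the existence statements below are in \cite{Bo1,Bo2}.

\begin{proposition}\label{prop-open}
Given $\Lambda\in\R$ and $b_0>0$, there is a unique germ of $\Lambda$-Einstein metric \eqref{eq-g} for which $a$ closes at $s=0$ and $b(0)=b_0$. If $q\ge2$, $\Lambda\le0$ and $\kappa b_0^2<\epsilon$, then it extends to $[0,\infty)$, and $E,F,D>0$ there.
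\end{proposition}

\begin{proof}
Put $y=(a/s,\dot a,b,\dot b/s)$ and
\[
G=-p\,\frac{y_2y_4}{y_1}+(q-1)\frac{\epsilon-s^2y_4^2}{y_3}-\Lambda y_3 .
\]
The last two equations in \eqref{eq-ein} are equivalent to
\[
s\dot y=\Bigl(y_2-y_1,\ -\frac{s^2y_1}{p}\bigl(\Lambda+\frac{qG}{y_3}\bigr),\ s^2y_4,\ G-y_4\Bigr).
\]
We use the Briot--Bouquet theorem (see \cite[Theorem 4.7]{FH}). It says that an analytic system $s\dot y=\mathcal G(s,y)$ with $\mathcal G(0,y^0)=0$ has a unique smooth solution with $y(0)=y^0$, provided that no eigenvalue of $\partial_y\mathcal G(0,y^0)$ is a positive integer. Here we must take $y^0=(1,1,b_0,y_4^0)$, with $(p+1)y_4^0=(q-1)\epsilon/b_0-\Lambda b_0$, and the eigenvalues are $-1,0,0,-(p+1)$. The solution is even by uniqueness, so $a$ closes.

Let $\sigma=X+(p-1)E+qZ$. The contracted Bianchi identity gives $\dot\sigma=-2u\sigma$, so $a^2\sigma$ is constant. It vanishes at $s=0$, and hence $g$ is Einstein.

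Now assume the additional hypotheses, and let $(0,\ell)$ be the maximal interval of existence with $a,b>0$. By \eqref{eq-ein2}, $a^pb^qu$ is nondecreasing, so $u>0$. The function $a^pb^qw$ vanishes at $0$, and its derivative has the sign of
\[
(q-1)\epsilon-\Lambda b^2=(q-1)(\epsilon-\kappa b^2)-(p+1)\kappa b^2 .
\]
This is positive for $b$ near $b_0$ and for all $b\ge b_0$, so $w>0$. If $\ell$ were finite, then $\dot L\le-\Lambda$ would bound $u$ and $w$ near $\ell$, and the solution would extend. So $\ell=\infty$.

Finally, $F(0)=\epsilon/b_0^2-\kappa>0$, and $E(0)>0$ by \eqref{eq-end}. By \eqref{eq-EF}, $a^{p+1}E$ and $b^{q+1}F$ are nondecreasing as long as $E,F>0$. Hence $E$ and $F$ stay positive, and $D>0$ by \eqref{eq-XYZ}.
\end{proof}

On a compact manifold $u$ and $w$ do not both stay positive, so this argument fails. A maximum principle takes its place.

\begin{proposition}\label{prop-compact}
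Let $\epsilon=1$ and $p,q\ge2$. A nontrivial Einstein metric \eqref{eq-g} on $[0,\ell]$ with two closed ends has $D>0$ on $[0,\ell]$.
\end{proposition}

\begin{proof}
Multiplying the first equation in \eqref{eq-ein2} by $a^pb^q$ and integrating, we get $\kappa>0$. Consider
\[
\Phi=a^2E=1-\dot a^2-\kappa a^2,\qquad\text{for which}\quad \dot\Phi=2a\dot aX .
\]
Suppose that $\Phi$ has a negative minimum at $s_0\in[0,\ell]$. Then $a>0$ and $E<0$ at $s_0$. Since $\Phi$ is even about both ends, $\dot\Phi(s_0)=0$ and $\ddot\Phi(s_0)\ge0$. All quantities below are evaluated at $s_0$.

Assume that $\dot a=0$. If $s_0$ is interior, then $Z=-\kappa$, and \eqref{eq-ein} gives $X=q\kappa-(p-1)E>0$. If $s_0$ is an end, then $b$ closes there, so $Z=X$ and $(q+1)X=-(p-1)E>0$. In both cases
\[
\ddot\Phi=2a\ddot aX=-2a^2(\kappa+X)X<0,
\]
a contradiction.

Assume that $\dot a\neq0$. Then $s_0$ is interior and $X=Y=0$. By \eqref{eq-ein}, $qZ=-(p-1)E>0$, so $uw=-\kappa-Z<0$. Moreover $q(q-1)F=p(p-1)E$, $\dot E=-2uE$ and $\dot F=-2wF$. Differentiating the expression of $X$ in \eqref{eq-XYZ}, we get $\dot X=(p-1)E(u-w)$. Therefore
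\[
\ddot\Phi=2a^2u\dot X=2(p-1)a^2E\,(u^2-uw)<0,
\]
again a contradiction.

Thus $E\ge0$ on $[0,\ell]$, and $F\geq0$ by symmetry. By \eqref{eq-XYZ}, $D\ge0$, and $E=F=0$ at any zero of $D$. If such a zero is interior, then $E\equiv F\equiv0$ by \eqref{eq-EF}, and $g$ is trivial. If it is an end, where $a$ closes, say, then $\kappa b^2=1$ there. By the uniqueness in Proposition \ref{prop-open}, $g$ is round near that end, and again $E\equiv F\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-complete}]
Let $\Sigma$ be complete and nontrivial. A local isometry from a complete manifold into a connected one is a covering, and its target is complete. So, by Theorem \ref{th-main}, we may assume that $\Sigma$ is a complete tubular hypersurface. Then $D>0$, and each end of the $s$-interval is either infinite or closed.

We first record what happens if $p=1$, in which case $q=n-2\geq2$. By \eqref{eq-XYZ}, $Y=Z=-(q-1)F/2$. By \eqref{eq-EF}, $F=\nu b^{-q-1}$ for a constant $\nu$, which is nonzero by nontriviality. Hence, for a constant $c$,
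\begin{equation}\label{eq-kottler}
\dot b=ca,\qquad \dot b^2=\Psi(b):=\epsilon-\kappa b^2-\nu b^{1-q},\qquad 2\ddot b=\Psi'(b).
\end{equation}
Conversely, if $c\nu\neq0$, these equations give $X=q(q-1)F/2$ and define a nontrivial Einstein metric.

\medskip
\noindent{\bf Case 1:} \emph{There is a closed end.}

We may assume that $a$ closes at $s=0$. By Lemma \ref{lem-weyl}, $q\ge2$ and $\kappa b_0^2<\epsilon$. If $\Lambda\le0$, Proposition \ref{prop-open} gives (ii). If $\Lambda>0$, then $\epsilon=1$, and by Myers' theorem there is a second closed end $s=\ell$. For $p\ge2$ this gives (i).

Let $\Lambda>0$ and $p=1$ (cf.\ \cite[Remark 5.4]{NW}). By Lemma \ref{lem-weyl}, $\nu>0$ and $b$ cannot close, so $a$ closes at $\ell$. Suppose that $c\ne0$. Then $b(0)$ and $b(\ell)$ are distinct zeros of $\Psi$, at which $\Psi'$ takes the opposite values $2c$ and $-2c$. Since $\Psi'''>0$, the graph of $\Psi'$ lies strictly below its chord. So $\Psi'$ has negative integral over the interval between two zeros of $\Psi$, which is absurd. Hence $c=0$, and $g$ is the Einstein product $\s^2\times\s^{n-2}$. The Clifford product in $\R^3\times\R^{n-1}$, with the poles of the ambient sphere chosen in $\R^3$, is tubular with the same $a$ and $b$. By \eqref{eq-dict}, $\Sigma$ is this Clifford product.

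\medskip
\noindent{\bf Case 2:} \emph{$s$ ranges over $\R$.}

By \eqref{eq-ein2}, $\dot L\le-\Lambda-L^2/(n-1)$. As $L$ does not blow up in either direction, $L^2+(n-1)\Lambda\le0$. Eliminating $\dot L$ from \eqref{eq-ein2}, we obtain
\begin{equation}\label{eq-constraint}
\frac{p(p-1)}{a^2}+\frac{\epsilon q(q-1)}{b^2}+\frac{pq}{n-1}(u-w)^2=\frac{n-2}{n-1}\bigl(L^2+(n-1)\Lambda\bigr)\le0 .
\end{equation}
If $\epsilon(q-1)\ge0$, this forces $p=1$, $\epsilon=0$, $u=w$ and $w^2=-\kappa$. Then $F=0$ and $g$ is trivial. So $\epsilon=-1$ and $q\ge2$. In particular, $D>0$ gives $a<b$.

Suppose that $p\ge2$. By \eqref{eq-constraint}, $b^2/a^2\le q(q-1)/(p(p-1))$, so $f=\log(a/b)$ is bounded. At a critical point of $b$ we have $Z=-\kappa$ and $F<-\kappa$. Since $pE>-qF$, \eqref{eq-XYZ} gives there
\[
2pq\kappa=p(p-1)E+q(q-1)F>q(q-p)F .
\]
Hence $(q-1)F<2p\kappa+(p-1)F<(p+1)\kappa$, and by \eqref{eq-ein},
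\[
-\ddot b/b=\kappa+Y=(p+1)\kappa-(q-1)F>0 .
\]
So every critical point of $b$ is a strict local maximum. It follows that $b$ is bounded on a half-line, which we may take to be $[0,\infty)$. On it,
\[
\ddot f+L\dot f=\frac{p-1}{a^2}+\frac{q-1}{b^2}\ge c_1>0 .
\]
As $L$ is bounded, there is $c_2>0$ such that $\ddot f\ge c_1/2$ whenever $|\dot f|\le c_2$. Thus either $\dot f<-c_2$ on the whole half-line, or $\dot f\ge c_2$ eventually. Both alternatives contradict the boundedness of $f$.

Therefore $p=1$, and \eqref{eq-kottler} holds. If $c=0$, then $\Lambda=-(q-1)/b^2$ and $\ddot a=-\Lambda a>0$. So $a$ is unbounded while $b$ is constant, contrary to $a<b$. Reversing $s$ if necessary, we may write $a=\delta\dot b$ with $\delta>0$. Also $\Lambda<0$, since $\Lambda=0$ would give $L\equiv0$ and then $w\equiv0$. Rescale so that $\kappa=-1$.

As $s\to-\infty$, $b$ decreases to some $b_*\ge0$. Since $|\Psi|\to\infty$ at $0$, we have $b_*>0$, and then \eqref{eq-kottler} gives $\Psi(b_*)=\Psi'(b_*)=0$. This means that
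\[
b_*^2=\frac{q-1}{q+1},\qquad\Psi=b^2-1+\frac{2z}{q+1},\qquad\text{where } z=(b_*/b)^{q-1}.
\]
This $\Psi$ is positive on $(b_*,\infty)$, has a double zero at $b_*$ and grows quadratically. So the solution of $\dot b=\sqrt{\Psi(b)}$ is indeed defined on $\R$, with range $(b_*,\infty)$. Since $\Psi'/2-\Psi/b=(1-z)/b$,
\[
a^2D=1-\delta^2\,\frac{\Psi+(1-z)^2}{b^2}=1-\delta^2+\frac{\delta^2z}{b^2}\Bigl(\frac{2q}{q+1}-z\Bigr).
\]
The last term is positive and tends to $0$ as $b\to\infty$. Hence $D>0$ on $\R$ if and only if $\delta\le1$. This gives (iii).

\medskip
For the converse, recall that the invariant metrics in (i) have the form \eqref{eq-g} with two closed ends \cite{Bo1}. They have $D>0$ by Proposition \ref{prop-compact}. By Proposition \ref{prop-open} and the last computation, the metrics in (ii) and (iii) are complete, Einstein and nontrivial, and have $D>0$. In each case, Lemma \ref{lem-dict} provides the embedding.
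\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-compact}]
The compact manifolds in Theorem \ref{th-complete} are the Clifford products and those in (i). They are simply connected, and they occur only for $\epsilon=1$. A Clifford product other than $\s^2\times\s^2$ has a factor of dimension at least three, so its metric is among those in (i).
\end{proof}

\section{Proof of Theorem \ref{th-three}}\label{sec-three}

In both directions $T$ is principal near $x_0$, by (c) or by hypothesis. So we may work in a neighborhood \eqref{eq-par}, where $\lambda=\rho(k_1-v\zeta)$ and $\mu=\rho(k_2-v\zeta)$ may now vary along the sections. By the Gauss equation, the curvature operator has eigenvalues
\begin{equation}\label{eq-three}
\lambda_1\lambda-\alpha-\beta\rho^2,\qquad\lambda_1\mu-\alpha-\beta\rho^2,\qquad\lambda\mu-\alpha .
\end{equation}

Suppose that all three equal $c$. The surface $M$ is not totally umbilical, for otherwise the neighborhood would be rotational \cite[Proposition 2]{dLMS}. Hence each of its parallels has a point with $\lambda\neq\mu$. As $\lambda_1$ depends only on $t$ and $\lambda_1(\lambda-\mu)=0$, we get $\lambda_1\equiv0$. By \eqref{eq-pc}, this says that $\omega\theta$ is a constant $\tau$. Then $\rho^2=1-\tau^2/\omega^2$, and (ii) and (iii) follow from \eqref{eq-three}.

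Conversely, assume (i)--(iii). Then $\lambda_1=0$, and the first two eigenvalues in \eqref{eq-three} equal $c$. From $\theta'=-\zeta\theta$ and \eqref{eq-ric-k},
\[
\lambda'=-(\zeta+vk_1)\lambda-\theta\beta,\qquad \mu'=-(\zeta+vk_2)\mu-\theta\beta .
\]
Put $G=\lambda\mu-\alpha-c$, which equals $\lambda\mu+\beta\rho^2$ by (ii). Using $\alpha'=2\zeta\beta$ and $2\zeta+\theta(\lambda+\mu)=\rho^2(2\zeta+vk_1+vk_2)$, we obtain
\[
G'=-(2\zeta+vk_1+vk_2)\,G .
\]
By (iii), $G$ vanishes on one section, and hence everywhere. So the third eigenvalue also equals $c$. \qed

\end{document}
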